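\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Residue degrees and Auslander--Reiten components]
{A short proof that representation-infinite algebras over perfect fields have infinitely many Auslander--Reiten components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 16G70; Secondary 16G60, 12F10}

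\keywords{Auslander--Reiten quiver, connected component, residue division algebra, second Brauer--Thrall theorem, descent}

\begin{abstract}
Chang and Tang proved that the Auslander--Reiten quiver of a representation-infinite finite-dimensional algebra over a perfect field has infinitely many connected components. We give a short proof based on the dimensions of the division algebras $\End(X)/\rad\End(X)$. On one component, only finitely many primes divide these dimensions. Once the algebra is descended to a suitable subfield, infinitely many primes occur. The argument treats all perfect fields at once, and it uses the classical second Brauer--Thrall theorem in place of representation embeddings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The almost split sequences of Auslander and Reiten \cite{AR75} determine the irreducible morphisms that start or end at a given indecomposable module over an Artin algebra $A$. These morphisms give the arrows of the Auslander--Reiten quiver $\Gamma_A$. One may ask whether all indecomposable modules can be reached from finitely many of them by following arrows forwards and backwards. Auslander, Reiten, and Smal\o{} predicted that this is possible only in finite representation type \cite[Conjecture~(3), p.~409]{ARS}.

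\begin{conjecture}\label{conj:ars}
For a representation-infinite Artin algebra $A$, the set of connected components of $\Gamma_A$ is infinite.
\end{conjecture}

Early cases include hereditary algebras \cite{DlabRingel,Ringel78} and tame algebras over an algebraically closed field \cite{CrawleyBoevey}; further cases are listed in \cite{CT}. Chang and Tang recently obtained the following result \cite[Theorem~1.2]{CT}, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
If $A$ is a representation-infinite finite-dimensional algebra over a perfect field $k$, then the set of connected components of $\Gamma_A$ is infinite.
\end{theorem}

For an indecomposable module $X$ over a finite-dimensional $F$-algebra $B$, define the \emph{residue degree}
\[
\delta(X)=\dim_F\bigl(\End_B(X)/\rad\End_B(X)\bigr).
\]
The proof consists of three steps. First, the valuations of the arrows of $\Gamma_B$ are bounded, so only finitely many primes divide the residue degrees on any one component. Second, if $B$ is representation-infinite and $F$ is a perfect field with extensions of infinitely many prime degrees, then infinitely many primes divide residue degrees. The model is the Kronecker algebra, whose representation $(1,\lambda)\colon F(\lambda)\rightrightarrows F(\lambda)$ has residue degree $[F(\lambda):F]$. Third, the algebra $A$ can always be written as $k\otimes_FB$ for such a subfield $F$ with $k/F$ algebraic, and then $\Gamma_A$ has at least as many components as $\Gamma_B$.

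The idea of separating components by large primes, by means of a dimension estimate for almost split sequences, is due to Chang and Tang. They apply it over $\overline k$ to orbit lengths under a recursively chosen sequence of semilinear autoequivalences. These are built from cyclic extensions of finitely generated fields and are shown to be compatible with a representation embedding from \cite{Bongartz,BPS}. To return to $k$, they prove a base-change formula for irreducible morphisms and lift paths from $\Gamma_A$ to the quiver over $\overline k$.

We change the invariant, and we compute it over a subfield of $k$. The residue degree is already encoded in the valued quiver, so no autoequivalences, cyclic extensions, or recursion are needed. Arrows only have to be projected, and no path has to be lifted. The one deep input from representation theory is the second Brauer--Thrall theorem over an algebraically closed field \cite{Bautista85,Bongartz85}, which is weaker than the embedding theorem used in \cite{CT}. We extract a parameter from it with Rosenlicht's theorem on rational invariants. As in \cite{CT}, perfectness is needed to control radicals under scalar extension, and we make no claim about the remaining cases of Conjecture~\ref{conj:ars}.

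Section~\ref{sec:preliminaries} states the results that we quote. The three steps occupy Sections~\ref{sec:local}, \ref{sec:many}, and~\ref{sec:descent}, the last of which ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

All algebras and modules are finite-dimensional, and modules are left modules. Throughout, $B$ is an algebra of dimension $d$ over a field $F$.

\subsection{Arrows and their valuations}

For the following facts, see \cite[Chapter~V and Section~VII.1]{ARS}. Let $\rad$ be the radical of the module category, and put $\Irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. The vertices of $\Gamma_B$ are the indecomposable modules up to isomorphism, and there is an arrow $X\to Y$ when $\Irr(X,Y)\ne0$. Components are those of the underlying graph.

For indecomposable $X$, let $X^-\to X$ and $X\to X^+$ be the minimal right and left almost split morphisms. If $X$ is projective, then $X^-=\rad X$. Otherwise there is an exact sequence
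\[
0\longrightarrow D\Tr X\longrightarrow X^-\longrightarrow X\longrightarrow0,
\]
where $D=\Hom_F(-,F)$ and $\Tr$ is the transpose. Moreover, $D(X^+)\simeq(DX)^-$.

The \emph{valuation} of an arrow $X\to Y$ is the pair $(a,b)$, where $a$ is the multiplicity of $X$ in $Y^-$ and $b$ is the multiplicity of $Y$ in $X^+$. These are the dimensions of $\Irr(X,Y)$ over the residue division algebras of $X$ and $Y$, respectively. Therefore
\begin{equation}\label{eq:valuation}
a\,\delta(X)=\dim_F\Irr(X,Y)=b\,\delta(Y).
\end{equation}

\subsection{Scalar extension}

For a field extension $k/F$, write $B_k=k\otimes_FB$ and $X_k=k\otimes_FX$, and identify $\Hom_{B_k}(X_k,Y_k)$ with $k\otimes_F\Hom_B(X,Y)$. Suppose that $F$ is perfect. Then $k\otimes_F-$ preserves semisimplicity of algebras \cite[Chapter~10]{Pierce}. It also preserves nilpotence of ideals, so it commutes with the Jacobson radical. Applied to $\End_B(X\oplus Y)$, this gives
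\begin{equation}\label{eq:radical}
\rad(X_k,Y_k)=k\otimes_F\rad(X,Y)
\end{equation}
for all $B$-modules $X$ and $Y$.

\subsection{Two classical theorems}

Both results hold in every characteristic.

\begin{theorem}[Second Brauer--Thrall theorem \cite{Bautista85,Bongartz85}]\label{thm:bt}
A representation-infinite algebra over an algebraically closed field has infinitely many isomorphism classes of indecomposable modules of some fixed dimension.
\end{theorem}

\begin{theorem}[Rosenlicht]\label{thm:rosenlicht}
Let an algebraic group act on an irreducible variety $Z$ over an algebraically closed field. If no orbit is dense, then there is a nonconstant invariant rational function on $Z$.
\end{theorem}

The latter is a special case of the fact that rational invariants separate orbits in general position \cite[Theorem~2]{Rosenlicht}; see also \cite[Theorem~1.1]{BGR}. We also use that orbits are locally closed and that images of constructible sets are constructible \cite[I.1.8 and AG.10.2]{Borel}.

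\section{Local estimates and residue degrees}\label{sec:local}

Here $F$ is arbitrary. The next proposition is the analogue of \cite[Proposition~3.4]{CT} for residue degrees, and it rests on the same estimate as \cite[Lemma~3.1]{CT}.

\begin{proposition}\label{prop:few-primes}
For each component $\mathcal C$ of $\Gamma_B$, only finitely many primes divide at least one of the numbers $\delta(X)$ with $X\in\mathcal C$.
\end{proposition}

\begin{proof}
Put $c=1+d^2$. Let $X$ be indecomposable of dimension $n$, with minimal projective presentation $P_1\to P_0\to X\to0$. Then $P_0$ is a summand of $B^n$, so $P_1$ is a summand of $B^{dn}$. Since $\Tr X$ is a quotient of $\Hom_B(P_1,B)$, its dimension is at most $d^2n$. Hence $\dim X^-\le c\dim X$, and by duality $\dim X^+\le c\dim X$.

For an arrow $X\to Y$ with valuation $(a,b)$, it follows that
\[
a\dim X\le c\dim Y,\qquad b\dim Y\le c\dim X,
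\]
and so $ab\le c^2$. By \eqref{eq:valuation}, a prime larger than $c^2$ divides $\delta(X)$ if and only if it divides $\delta(Y)$. Thus, for a fixed $X_0\in\mathcal C$, each prime in question is at most $c^2$ or divides $\delta(X_0)$.
\end{proof}

\section{The case of a field with many extensions}\label{sec:many}

In this section $F$ is perfect, $K$ is an algebraic closure of $F$, and $G=\Gal(K/F)$.

Fix an $F$-basis $b_1,\dots,b_d$ of $B$. Let $\mathcal V_n\subseteq\Mat_n(K)^d$ be the closed set of tuples $x=(x_1,\dots,x_d)$ for which $b_i\mapsto x_i$ makes $K^n$ a $B_K$-module, denoted by $M_x$. The orbits of $\GL_n(K)$ under simultaneous conjugation are the isomorphism classes. The group $G$ acts on $\mathcal V_n$ entry by entry, respecting isomorphism and direct sums. It therefore permutes the isomorphism classes of indecomposable $B_K$-modules. We call the members of the $G$-orbit of $[M]$ the \emph{conjugates} of $M$.

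\subsection{Conjugates and parameters}

The first lemma is a standard computation in Galois descent; compare \cite[Lemmas~5.1 and~5.5]{CT}.

\begin{lemma}\label{lem:conjugates}
The number of conjugates of an indecomposable $B_K$-module is finite and divides $\delta(X)$ for some indecomposable $B$-module $X$.
\end{lemma}

\begin{proof}
Write the module as $M_x$ with $x\in\mathcal V_n$. The entries of $x$ generate a finite extension $L/F$, and $x$ makes $N=L^n$ a $B$-module. As $L/F$ is separable, $K\otimes_FL\simeq\prod_\sigma K$, where $\sigma$ runs through the $F$-embeddings $L\to K$. Hence $N_K\simeq\bigoplus_\sigma M_{\sigma x}$. These embeddings are the restrictions of the elements of $G$, so the summands are, up to repetition, exactly the conjugates $M_1,\dots,M_s$ of $M_x$.

Let $X$ be an indecomposable summand of $N$. By the Krull--Schmidt theorem, $X_K$ is a direct sum of copies of the $M_i$. Its class is fixed by $G$, since it is given by matrices over $F$. Therefore $X_K\simeq(M_1\oplus\dots\oplus M_s)^r$ for some $r\ge1$. The quotient of $\End(X_K)$ by its radical is then $\Mat_r(K)^s$, and \eqref{eq:radical} gives $\delta(X)=sr^2$.
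\end{proof}

\begin{lemma}\label{lem:parameter}
Suppose that $B_K$ is representation-infinite. There is a finite extension $E/F$ in $K$ such that, for all but finitely many $\lambda\in K$, some indecomposable $B_K$-module $M$ has the following property: every $\sigma\in\Gal(K/E)$ that fixes $[M]$ also fixes $\lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bt}, there is an $n$ for which
\[
I=\{x\in\mathcal V_n\mid M_x\text{ is indecomposable}\}
\]
contains infinitely many $\GL_n(K)$-orbits. The set $I$ is constructible, because its complement is the projection of the set of pairs $(x,e)$ with $e\ne0,1$ an idempotent matrix commuting with all $x_i$.

Choose $Z$ minimal among the closed $\GL_n(K)$-stable subsets of $\mathcal V_n$ that contain infinitely many orbits from $I$. Its irreducible components are stable, since $\GL_n(K)$ is connected. By minimality, $Z$ is irreducible and $Z\cap I$ is dense in $Z$. No orbit is dense in $Z$, for it would be open and its complement would contradict minimality. Theorem~\ref{thm:rosenlicht} now provides a nonconstant invariant rational function $\varphi=f/g$ on $Z$, where $f$ and $g$ are polynomials in the matrix entries. Put $W=\{x\in Z\mid g(x)\ne0\}$. The set $W\cap I$ is constructible and dense in $Z$. Its image under $\varphi$ is thus constructible and infinite, hence cofinite in $K$.

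Let $E$ be generated over $F$ by the coefficients of $f$, of $g$, and of finitely many equations defining $Z$. Let $\lambda=\varphi(x)$ with $x\in W\cap I$, and take $M=M_x$. If $\sigma\in\Gal(K/E)$ fixes $[M]$, then $\sigma x$ lies in $W$ and in the $\GL_n(K)$-orbit of $x$. Consequently $\sigma(\lambda)=\varphi(\sigma x)=\varphi(x)=\lambda$.
\end{proof}

\subsection{Proof over a field with many extensions}

\begin{theorem}\label{thm:many}
Suppose that the perfect field $F$ has an extension of degree $\ell$ for infinitely many primes $\ell$, and that $B_K$ is representation-infinite. Then $\Gamma_B$ has infinitely many components.
\end{theorem}

\begin{proof}
Take $E$ from Lemma~\ref{lem:parameter} and put $H=\Gal(K/E)$. For infinitely many primes $\ell>[E:F]$, there is an element $\lambda\in K$ of degree $\ell$ over $F$ outside the finite exceptional set of that lemma. Let $M$ be a corresponding module, and let $S$ be the stabilizer of $[M]$ in $G$. By Lemma~\ref{lem:conjugates}, the index $[G:S]$ is finite and divides $\delta(X)$ for some indecomposable $B$-module $X$.

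The group $S\cap H$ lies in $\Gal(K/F(\lambda))$, which has index $\ell$ in $G$. Thus $\ell$ divides
\[
[G:S\cap H]=[G:S]\,[S:S\cap H].
\]
The last factor is at most $[G:H]=[E:F]<\ell$. So $\ell$ divides $[G:S]$, and hence $\delta(X)$. Infinitely many primes therefore divide residue degrees of indecomposable $B$-modules. By Proposition~\ref{prop:few-primes}, this requires infinitely many components.
\end{proof}

\section{Separable descent}\label{sec:descent}

\subsection{Projecting the quiver}

The behavior of indecomposable modules and almost split sequences under separable extensions is well understood \cite{JensenLenzing,Kasjan}; see also \cite[Section~5.1]{CT}. We need only the following elementary part of that theory.

\begin{lemma}\label{lem:projection}
Let $k$ be an algebraic extension of a perfect field $F$. There is a surjection $\pi$ from the vertices of $\Gamma_{B_k}$ onto those of $\Gamma_B$ such that every arrow $U\to V$ gives an arrow $\pi U\to\pi V$. In particular, $\Gamma_{B_k}$ has at least as many vertices, and at least as many components, as $\Gamma_B$.
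\end{lemma}

\begin{proof}
Let $U$ be an indecomposable $B_k$-module. Matrices defining $U$ have entries in a finite subextension $L/F$, so $U\simeq k\otimes_LN$ for a $B_L$-module $N$. The algebra $k\otimes_FL$ is semisimple, so the multiplication map $k\otimes_FL\to k$ splits as a map of $k\otimes_FL$-modules. Applying $-\otimes_LN$ shows that $U$ is a summand of $k\otimes_FN$. Hence it is a summand of $X_k$ for some indecomposable $B$-module $X$.

If $Y$ is indecomposable and $Y\not\simeq X$, then all morphisms $X_k\to Y_k$ are radical by \eqref{eq:radical}, so $U$ is not a summand of $Y_k$. Thus $\pi U=X$ is well defined. The map $\pi$ is surjective because each $X_k$ has an indecomposable summand.

Finally, let $X=\pi U$ and $Y=\pi V$, and suppose that $\Irr(X,Y)=0$. Then \eqref{eq:radical} gives
\[
\rad(X_k,Y_k)=k\otimes_F\rad^2(X,Y)\subseteq\rad^2(X_k,Y_k).
\]
Passing to the summands $U$ and $V$, we obtain $\Irr(U,V)=0$.
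\end{proof}

\subsection{Choosing the subfield}

\begin{lemma}\label{lem:subfield}
Every finite subset of a perfect field $k$ lies in a perfect subfield $F$ such that $k/F$ is algebraic and $F$ has an extension of degree $\ell$ for all sufficiently large primes $\ell$.
\end{lemma}

\begin{proof}
Let $F_0$ be generated over the prime field by a transcendence basis of $k$. For every prime $\ell$ there is an irreducible polynomial of degree $\ell$ over $F_0$. This is well known if $F_0=\mathbb F_p$. Otherwise Eisenstein's criterion applies, to $T^\ell-2$ if $F_0=\mathbb Q$ and to $T^\ell-t$ if the basis contains an element $t$.

Adjoining the given subset to $F_0$ yields an extension $F_1$ of finite degree $m$. In characteristic zero, put $F=F_1$. In characteristic $p$, put
\[
F=\{u\in k\mid u^{p^i}\in F_1\text{ for some }i\ge0\},
\]
which is perfect because $k$ is. If $\ell>m$ and $\ell\ne\operatorname{char}k$, then every finite subextension of $F/F_0$ has degree prime to $\ell$. An irreducible polynomial of degree $\ell$ over $F_0$ therefore stays irreducible over each of them, and hence over $F$.
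\end{proof}

\subsection{Proof over an arbitrary perfect field}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:subfield} to the structure constants of a $k$-basis of $A$ containing $1$. The $F$-span $B$ of this basis is an $F$-algebra with $B_k\simeq A$. An algebraic closure $K$ of $k$ is also one of $F$, and $B_K\simeq K\otimes_kA$ is representation-infinite by Lemma~\ref{lem:projection} for the extension $K/k$. By Theorem~\ref{thm:many}, the quiver $\Gamma_B$ has infinitely many components. By Lemma~\ref{lem:projection} for the extension $k/F$, so does $\Gamma_A$.
\end{proof}

\end{document}
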